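\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9.1in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\ii}{\mathrm i}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Resolvent bounds for penetrable polygons]{Subexponential resolvent bound for penetrable polygons, resonance widths and leakage of Rayleigh waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider scattering by a homogeneous convex polygon that is optically denser than its surroundings. Total internal reflection may trap a set of rays of positive measure. In a disc this mechanism creates resonances exponentially close to the real axis. We prove that it never does so in a convex polygon. The cut-off resolvent at wavenumber $k$ is at most $e^{o(k)}$, and it is $O(\exp k^{2/3+\varepsilon})$ when the angles are rational multiples of $\pi$. The main ingredient is a high-frequency form of the principle that corners scatter stably. The same principle gives a polynomial resolvent bound for elastic waves outside a traction-free convex polygon, a bound which Rayleigh waves rule out for smooth obstacles.
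\end{abstract}

\maketitle

\section{Introduction}

\subsection{The scattering system and its physical origin}

Let $D\subset\R^2$ be a bounded open convex polygon, let $\gamma,\mu>0$ be constants, and put
\[
\sigma=1+(\gamma-1)\mathbf 1_D,\qquad q=1+(\mu-1)\mathbf 1_D,\qquad n=\sqrt{\mu/\gamma}.
\]
We assume throughout that $n>1$. Fix an open disc $B\supset\overline D$. For $k>0$ and $f\in L^2(B)$, extended by zero, the system
\begin{equation}\label{sys}
\begin{cases}
\dv(\sigma\nabla u)+k^2qu=f&\text{in }\R^2,\\
|x|^{1/2}(\partial_{|x|}-\ii k)u\to0&\text{as }|x|\to\infty
\end{cases}
\end{equation}
has exactly one solution $u\in H^1_{loc}(\R^2)$. The norm of the cut-off resolvent,
\[
\M(k)=\sup\{\|u\|_{H^1(B)}:\ \|f\|_{L^2(B)}\le1\},
\]
is locally bounded on $(0,\infty)$. We study its growth as $k\to\infty$.

The system models a dielectric rod with cross section $D$ and refractive index $n$, the two polarisations being $\gamma=1$ and $\mu=1$. A ray inside $D$ is totally reflected if its angle of incidence exceeds $\arcsin(1/n)$. In a square with $n>\sqrt2$, for instance, rays nearly parallel to a diagonal are totally reflected at every impact. Polygonal microlasers rely on this confinement. In a round cavity it yields whispering-gallery modes with exponentially long lifetimes, so that $\M(k)\ge e^{ck}$ along a sequence of wavenumbers. The problem is whether a polygon can confine waves equally well. Geometrical optics does not decide this, because the rays that hit a vertex have measure zero.

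\subsection{Main results and relation to earlier work}

The answer is negative for every convex polygon and every contrast.

\begin{theorem}\label{thm1}
For each $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
\M(k)\le C_\varepsilon e^{\varepsilon k}\qquad(k\ge1).
\]
If all angles of $D$ are rational multiples of $\pi$, then $\M(k)\le C_\varepsilon\exp(k^{2/3+\varepsilon})$.
\end{theorem}

For smooth interfaces Bellassoued \cite{Be} proved $\M(k)\le Ce^{Ck}$, following Burq's work on impenetrable obstacles \cite{Bu}. The disc attains this rate; see e.g.\ \cite{BDM}. Popov and Vodev \cite{PV} found resonances superalgebraically close to the real axis for smooth strictly convex inclusions. Less is known when there are corners. The non-trapping bounds of Moiola and Spence \cite{MS} require sign conditions that force $n\le1$. For $\gamma=1$ and $n>1$, the general theory of bounded potentials gives $\exp(Ck^{4/3}\log k)$ \cite{KV,Sh}. The polynomial bounds of \cite{LSW} omit a small set of wavenumbers, which contains precisely those of interest here. Computations and experiments \cite{Wi,Le} suggest that the losses of polygonal cavities are algebraic in $k$. To our knowledge, however, exponential growth had not been excluded for any polygon that traps a set of rays of positive measure, the square included.

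Our starting point is the argument of Liu and Tsou \cite{LT}, which builds on \cite{BPS,BL}. For the coefficients above and a fixed $k$, they test an integral identity at a vertex against complex geometrical optics (CGO) exponentials and propagate smallness from the far field to the vertex. They conclude that a small far field forces the singular coefficient at the corner to be small, with a double-logarithmic modulus. Recent developments at fixed frequency can be found in \cite{CV,RX,KSS}. We need a version in which $k$ is large. Proposition~\ref{corner} shows that if the source, and hence the radiated flux, is at most $e^{-\Lambda kr}$, then the whole field is at most $e^{-kr}$, up to a power of $k$, within distance $r$ of every vertex. No non-degeneracy assumption is involved. Related uses of exponentials and of analytic continuation at a vertex appear in \cite{Ik,BFHT}.

It then remains to show that a wave cannot avoid all the vertices. We encode it by Fourier transforms of its Cauchy data on the edges, as in the global relation of Fokas \cite{Fo}, and transport wave packets along billiard paths. A path either approaches a vertex or almost closes up. The second alternative is treated in the spirit of Burq and Zworski \cite{BZ} and of Hassell, Hillairet and Marzuola \cite{HHM}, who studied billiards with perfectly reflecting walls. Here the reflections carry Fresnel phases that are singular at the critical angle, and the neighbourhoods of the vertices shrink with $k$.

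We do not prove a polynomial bound for $\M$, and we do not treat non-convex polygons. For irrational polygons the constant $C_\varepsilon$ is not effective.

Two further results follow. First, the resonances of \eqref{sys} are not exponentially narrow (Theorem~\ref{res}). Second, Rayleigh waves on a smooth traction-free obstacle create resonances that approach the real axis faster than any power of the frequency \cite{SV,SjV}, so that no polynomial resolvent bound holds. We show that smoothness is essential there: every convex polygon satisfies a polynomial bound (Theorem~\ref{elastic}).

Section~2 fixes the geometry and gives the precise statement. Section~3 contains the corner estimate, Section~4 the proof of the resolvent bound, and Section~5 the two further results.

\section{Geometry of the corners and precise statement}

\subsection{Corner regions and cut-off functions}

For $\theta\in\C$ put $\omega(\theta)=(\cos\theta,\sin\theta)$ and $\omega^\perp=\omega'$. For real $\alpha$ and $t$,
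\begin{equation}\label{imomega}
\im\omega(\alpha\mp\tfrac\pi2\pm\ii t)=\sinh t\ \omega(\alpha).
\end{equation}
Let $P_j$ be the vertices of $D$. The angles $\alpha$ with $(x-P_j)\cdot\omega(\alpha)\le0$ on $D$ form an interval $N_j$ of positive length. Let $N_j'$ be its middle third, let $\mathbf b_j$ be the unit vector at its midpoint, and put $\ell_j(x)=(x-P_j)\cdot\mathbf b_j$. Then $\ell_j\le-c|x-P_j|$ on $\overline D$. For a small $r>0$ define
\[
H_j=\bigcup_{\alpha\in N_j'}\{(x-P_j)\cdot\omega(\alpha)\ge r\},\qquad Z=B\cap\bigcup_j\{\ell_j>-r\}.
\]
Far from $P_j$, the set $H_j$ contains a sector about $\mathbf b_j$ of opening larger than $\pi$. By scaling, there is $C_0\ge1$ such that
\begin{equation}\label{cover}
\{\ell_j>-r\}\subset H_j\cup B_{C_0r}(P_j).
\end{equation}

An edge $e$ has outward normal $\nu_e=\omega(\alpha_e)$, lies on the line $x\cdot\nu_e=d_e$, and bounds the exterior half-plane $\Pi_e=\{x\cdot\nu_e>d_e\}$. We use the coordinate $s=x\cdot\omega^\perp(\alpha_e)$ on this line. Fix a smooth $\chi_0$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[-\frac12,\infty)$. If $e$ has endpoints $P_i,P_j$, set
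\[
\chi_e=\chi_0(\ell_i/r)\chi_0(\ell_j/r),\qquad K_e=e\cap\{\ell_i\le-r/2,\ \ell_j\le-r/2\}.
\]
Let also $\chi=\prod_j\chi_0(\ell_j/r)$. For small $r$ we have $\chi=\chi_e$ on $e$, and $\chi_e$ vanishes on $\partial\Pi_e\setminus K_e$. In $\overline{\Pi_e}$ the support of $\chi_e$ lies in a triangle independent of $r$. Since enlarging $B$ only increases $\M$, we assume that $B$ contains these triangles. Both $\nabla\chi$ and $\nabla\chi_e$ vanish on $B\setminus Z$. By convexity there is $c_1>0$ with
\begin{equation}\label{depth}
x\cdot\nu_e\le d_e-c_1r\qquad\text{for }x\in K_{e'},\ e'\ne e.
\end{equation}

\subsection{A priori data and the main estimate}

We call $(D,B,\gamma,\mu)$ the a priori data. The parameters always satisfy $1/k\le r\le r_0$, where $r_0$ is small and depends only on these data. We write $X\preceq Y$ if $X\le Ck^CY$ with $C$ depending only on the a priori data. Theorem~\ref{thm1} is an immediate consequence of the following statement.

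\begin{theorem}\label{main}
There is $\Lambda>0$, depending only on the a priori data, such that $\M(k)\le e^{\Lambda kr}$ for all sufficiently large $k$ in each of the following cases:
\begin{enumerate}
\item[(A)] $r\in(0,r_0]$ is fixed;
\item[(B)] the angles of $D$ are rational multiples of $\pi$, and $r=k^{-\beta}$ with $\beta\in(0,\frac13)$ fixed.
\end{enumerate}
\end{theorem}

\section{Propagation of smallness into a corner}

We pass from the far field to the sets $H_j$, then to an annulus about $P_j$, and finally to the vertex. Let $\Phi_k(x)=\frac\ii4H_0^{(1)}(k|x|)$.

\begin{proposition}\label{far}
Let $F$ be a distribution supported in $\overline D$ and put $A(\theta)=\langle F,e^{-\ii k\omega(\theta)\cdot x}\rangle$. Suppose that
\[
|A(\theta)|\preceq e^{2|\im\theta|}\sup_{x\in D}|e^{-\ii k\omega(\theta)\cdot x}|\quad(\theta\in\C),\qquad\|A\|_{L^2(0,2\pi)}\preceq\epsilon.
\]
For every $\Lambda_1>0$ there is $\Lambda_2>0$ such that, if $\epsilon\le e^{-\Lambda_2kr}$, then $\Phi_k*F$ and its derivatives of order at most two are $\preceq e^{-\Lambda_1kr}$ on each $H_j$. The implied constant may depend on $\Lambda_1$.
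\end{proposition}

\begin{proof}
The hypotheses are translation invariant, so take $P_j=0$. Cauchy's estimate in $|\im\theta|\le1/k$ gives $|A'|\preceq1$ on $\R$. With the $L^2$ bound this yields $|A|\preceq\epsilon^{2/3}$ on $\R$.

Consider the two half-strips $\{\alpha\mp\frac\pi2\pm\ii t:\alpha\in N_j,\ t\ge0\}$. By \eqref{imomega}, for $\theta$ in either of them, $|e^{-\ii k\omega(\theta)\cdot x}|\le1$ on $D$. Hence $|A(\theta)e^{\pm2\ii\theta}|\preceq1$ there. Given $t_0>0$, the two-constants theorem provides $\vartheta_0>0$, depending only on $D$ and $t_0$, such that
\begin{equation}\label{strip}
|A(\alpha\mp\tfrac\pi2\pm\ii t)|\preceq\epsilon^{\vartheta_0}\qquad(\alpha\in N_j',\ 0\le t\le t_0).
\end{equation}
Let $\alpha\in N_j'$ and $x\cdot\omega(\alpha)\ge r$. Sommerfeld's integral for $H_0^{(1)}$ gives
\[
(\Phi_k*F)(x)=\frac{\ii}{4\pi}\int A(\theta)e^{\ii k\omega(\theta)\cdot x}\,d\theta.
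\]
The contour descends from $\alpha-\frac\pi2+\ii\infty$ to $\alpha-\frac\pi2$, follows the real axis to $\alpha+\frac\pi2$, and descends to $\alpha+\frac\pi2-\ii\infty$. On the vertical parts $|e^{\ii k\omega\cdot x}|\le e^{-kr\sinh t}$. We use \eqref{strip} for $t\le t_0$ and $|A|\preceq e^{2t}$ for $t\ge t_0$. The integral and its first two derivatives in $x$ are then
\[
\preceq\epsilon^{2/3}+\epsilon^{\vartheta_0}+\int_{t_0}^\infty e^{4t-kr\sinh t}dt\preceq\epsilon^{2/3}+\epsilon^{\vartheta_0}+e^{-\frac12kr\sinh t_0}.
\]
Choose $\sinh t_0=2\Lambda_1$, and then choose $\Lambda_2$ large.
\end{proof}

To cross the edges we use a known estimate. Put
\[
\mathcal O=\{\tfrac12<|x|<4\}\times(-2,2),\qquad\mathcal O'=\{1<|x|<3\}\times(-1,1).
\]

\begin{lemma}\label{three}
Let $\sigma,q$ be positive and constant on a sector with vertex $0$ and on its complement, and let $\mathcal B\subset\mathcal O'$ be a ball. There are $C>0$ and $\vartheta\in(0,1)$ such that every $v\in H^1(\mathcal O)$ with $\dv_x(\sigma\nabla_xv)+q\partial_t^2v=g\in L^2(\mathcal O)$ satisfies
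\begin{equation}\label{holder}
\|v\|_{H^1(\mathcal O')}\le C\big(\|v\|_{H^1(\mathcal O)}+\|g\|_{L^2}\big)^{1-\vartheta}\big(\|v\|_{L^2(\mathcal B)}+\|g\|_{L^2}\big)^{\vartheta}.
\end{equation}
\end{lemma}

\begin{proof}
The coefficients jump only across two disjoint flat interfaces. For $g=0$, apply the propagation of smallness across a smooth interface \cite{CW} to each of them, followed by Caccioppoli's inequality. In general, first subtract the solution in $H^1_0(\mathcal O)$ with right-hand side $g$.
\end{proof}

The vertex itself is reached by a Rellich-type argument. We state it in a form that also covers elasticity.

\begin{lemma}\label{dil}
Let $W\subset\R^2$ be the plane or an open sector with vertex $0$. Let
\[
\mathsf a(U,V)=\int_W\mathsf C\nabla U:\nabla\overline V,\qquad\mathsf m(U,V)=\int_WqU\cdot\overline V
\]
be Hermitian forms with bounded coefficients that are homogeneous of degree zero, and let $\inf q>0$. Suppose that $U\in H^1(W)$ vanishes outside a fixed ball, that $\|U\|_{H^1}^2\le C(\mathsf a(U,U)+\|U\|_{L^2}^2)$, and that
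\[
|\mathsf a(U,V)-k^2\mathsf m(U,V)|\le E\|V\|_{H^1}\qquad\text{for all }V\in H^1(W).
\]
Then $\|U\|_{H^1}\le C'kE$ for $k\ge1$, with $C'$ independent of $k$, $E$ and $U$.
\end{lemma}

\begin{proof}
Taking $V=U$ shows that either $\|U\|_{H^1}\le CE$ or $\|U\|_{H^1}\le Ck\|U\|_{L^2}$. Assume the latter, and put $U_\lambda(x)=U(\lambda x)$. A change of variables gives
\[
\mathsf a(U,U_{1/\lambda})=\overline{\mathsf a(U,U_\lambda)},\qquad\mathsf m(U,U_{1/\lambda})=\lambda^2\,\overline{\mathsf m(U,U_\lambda)}.
\]
Testing with $V=U_\lambda-U_{1/\lambda}$ and taking real parts, we get
\[
k^2(\lambda^2-1)\re\mathsf m(U,U_\lambda)\le CE\|U\|_{H^1}\qquad(1<\lambda\le2).
\]
Now $\|U_\lambda-U\|_{L^2}\le C(\lambda-1)k\|U\|_{L^2}$. For $\lambda=1+c/k$ with $c$ small, this gives $\re\mathsf m(U,U_\lambda)\ge c'\|U\|^2_{L^2}$. Therefore $k^{-1}\|U\|_{H^1}^2\le Ck\|U\|_{L^2}^2\le CE\|U\|_{H^1}$.
\end{proof}

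\begin{proposition}\label{corner}
There is $\Lambda\ge1$, depending only on the a priori data, with the following property. If $u$ solves \eqref{sys}, $\|u\|_{H^1(B)}=1$ and $\|f\|_{L^2}\le e^{-\Lambda kr}$, then
\[
\|u\|_{H^1(Z)}\preceq e^{-kr}.
\]
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{LS}
u=\Phi_k*(F_k[u]-f),\qquad F_k[u]=\dv((\sigma-1)\nabla u)+k^2(q-1)u.
\end{equation}
For $F=F_k[u]$, the function of Proposition~\ref{far} is
\[
A(\theta)=\int_D\big(\ii k(\gamma-1)\omega\cdot\nabla u+k^2(\mu-1)u\big)e^{-\ii k\omega\cdot x}dx,
\]
and it has the required growth. The far-field pattern of $u$ is
\[
u_\infty=e^{\ii\pi/4}(8\pi k)^{-1/2}\big(A-\langle f,e^{-\ii k\omega\cdot x}\rangle\big).
\]
Green's formula gives $k\|u_\infty\|_{L^2}^2=\im\int f\overline u$. Hence $\|A\|_{L^2}\le C\|f\|_{L^2}^{1/2}$. Given $\Lambda_1$, take $\Lambda\ge\max(2\Lambda_2,\Lambda_1)$. Proposition~\ref{far} then shows
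\begin{equation}\label{outside}
\|u\|_{H^1(B\cap H_j)}\preceq e^{-\Lambda_1kr}.
\end{equation}

Let $\varrho=C_0r$. Adding a variable as in \cite{LR}, put $v(x,t)=u(P_j+\varrho x)e^{k\varrho t}$. This function satisfies the equation of Lemma~\ref{three} with $g=\varrho^2f(P_j+\varrho x)e^{k\varrho t}$. Let $\mathcal B$ have centre $(2\mathbf b_j,0)$ and radius $\frac12$, so that the corresponding points $P_j+\varrho x$ lie in $H_j$. By \eqref{holder} and \eqref{outside},
\[
\|u\|_{H^1(\{\varrho<|x-P_j|<3\varrho\})}\preceq e^{(2C_0-\vartheta\Lambda_1)kr}.
\]
Fix $\Lambda_1=(2C_0+1)/\vartheta$, with the smallest $\vartheta$ among the vertices. Multiply $u$ by a cut-off which equals $1$ on $B_\varrho(P_j)$ and is supported in $B_{3\varrho}(P_j)$. Near $P_j$ the coefficients $\sigma,q$ are homogeneous of degree zero in $x-P_j$, so Lemma~\ref{dil} applies with $E\preceq e^{-kr}$. Thus $\|u\|_{H^1(B_\varrho(P_j))}\preceq e^{-kr}$. Together with \eqref{outside} and \eqref{cover}, this proves the claim.
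\end{proof}

\section{Analysis on the edges and proof of the resolvent bound}

Take $\Lambda$ from Proposition~\ref{corner} and suppose that Theorem~\ref{main} fails. Then, along a sequence $k\to\infty$, there are solutions of \eqref{sys} with
\begin{equation}\label{contra}
\|u\|_{H^1(B)}=1,\qquad\|f\|_{L^2}\le e^{-\Lambda kr}.
\end{equation}
We call a quantity \emph{negligible} if it is $O(k^{-N})$ for every $N$, uniformly in the other variables. We write $X\approx Y$ if $X-Y$ is negligible. In both cases (A) and (B), $kr^3$ exceeds a positive power of $k$. Put $\kappa=nk$.

\subsection{Integral identities on the edges}

On an edge $e$ define $\phi_e=\chi u$ and $\psi_e=\chi\partial_\nu u$, the derivative being taken from inside $D$. These functions are supported in $K_e$. The support of $\chi$ stays at distance $r/2$ from the vertices, so regularity at a flat interface gives
\begin{equation}\label{reg}
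\|\chi u\|_{H^2(D)}+\|\phi_e\|_{H^{1/2}(\R)}+\|\psi_e\|_{H^{1/2}(\R)}\preceq1.
\end{equation}
Let $\widehat\phi_e(\xi)=\int\phi_ee^{-\ii\xi s}ds$, and similarly for $\psi_e$. With $\omega=\omega(\theta)$, set
\begin{equation}\label{rho}
\begin{split}
\rho_e(\theta)&=\int_e(\psi_e+\ii\kappa\,\omega\cdot\nu_e\,\phi_e)e^{-\ii\kappa\omega\cdot x}ds\\
&=e^{-\ii\kappa d_e\omega\cdot\nu_e}\big(\widehat\psi_e+\ii\kappa\,\omega\cdot\nu_e\,\widehat\phi_e\big)\big(\kappa\sin(\theta-\alpha_e)\big).
\end{split}
\end{equation}

\begin{proposition}\label{edges}
There is $c_2>0$ such that
\begin{align}
&\Big|\sum_e\rho_e(\theta)\Big|\preceq e^{-kr+|\im\theta|}\sup_{x\in D}|e^{-\ii\kappa\omega(\theta)\cdot x}|&&(\theta\in\C),\label{E1}\\
&\big|\gamma\widehat\psi_e(\xi)+\sqrt{\xi^2-k^2}\,\widehat\phi_e(\xi)\big|\preceq e^{-kr}|\xi|&&(|\xi|\ge k),\label{E2}\\
&\widehat\phi_e(\xi)\approx0,\qquad\widehat\psi_e(\xi)\approx0&&(\xi^2\le k^2(1+c_2^2r^2)).\label{E3}
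\end{align}
\end{proposition}

\begin{proof}
If $(\Delta+\kappa^2)V=0$, the divergence theorem gives
\begin{equation}\label{green}
\sum_e\int_e(\psi_eV-\phi_e\partial_\nu V)\,ds=\int_D\big(\gamma^{-1}\chi fV+\nabla\chi\cdot(V\nabla u-u\nabla V)\big)dx.
\end{equation}
Take $V=e^{-\ii\kappa\omega\cdot x}$. Proposition~\ref{corner} then yields \eqref{E1}.

Next apply the same identity in $\Pi_e$, with cut-off $\chi_e$ and wavenumber $k$. The exterior normal derivative of $u$ is $\gamma$ times the interior one. Put $h=x\cdot\nu_e-d_e$ and take $V=e^{-\ii\xi s}G(h)$ with $G''=(\xi^2-k^2)G$. If $h\le h_0$ on $B$, we obtain
\[
|\gamma\widehat\psi_e(\xi)G(0)-\widehat\phi_e(\xi)G'(0)|\preceq e^{-kr}\sup_{[0,h_0]}\big((1+|\xi|)|G|+|G'|\big).
\]
The decaying exponential gives \eqref{E2}. In the range of \eqref{E3}, with $c_2=1/(2h_0)$, the solutions with Cauchy data $(1,0)$ and $(0,1)$ and their derivatives are $\preceq e^{kr/2}$ on $[0,h_0]$. This gives \eqref{E3}.
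\end{proof}

By \eqref{E3}, the singularity of the Fresnel coefficient at the critical angle can be smoothed out. Fix a smooth positive function $Y$ which is constant on $(-\infty,0]$ and equals $\sqrt t$ for $t\ge1$. For real $\theta$ put
\[
Q_e(\theta)=c_2r\,Y\Big(\frac{n^2\sin^2(\theta-\alpha_e)-1}{c_2^2r^2}\Big)-\ii\gamma n\cos(\theta-\alpha_e),\qquad g_e=2\arg Q_e\in(-\pi,\pi).
\]
Since $n>1$, we have $|Q_e|\ge c>0$. The chain rule then gives
\begin{equation}\label{fresnel}
|g_e^{(l)}|\le C_lr^{1-2l}\qquad(l\ge1).
\end{equation}
From \eqref{rho}, \eqref{E2} and \eqref{E3},
\begin{equation}\label{rhophi}
\rho_e(\theta)\approx-\frac k\gamma e^{-\ii\kappa d_e\omega\cdot\nu_e}Q_e(\theta)\,\widehat\phi_e(\kappa\sin(\theta-\alpha_e))\qquad(\theta\in\R).
\end{equation}
Let $S_e$ be the reflection in $\partial\Pi_e$. It turns the direction $\theta$ into $\theta^e=2\alpha_e+\pi-\theta$. As $Q_e(\theta^e)=\overline{Q_e(\theta)}$, we arrive at the reflection law
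\begin{equation}\label{law}
\rho_e(\theta)\approx e^{\ii g_e(\theta)}e^{-2\ii\kappa d_e\omega(\theta)\cdot\nu_e}\rho_e(\theta^e)\qquad(\theta\in\R).
\end{equation}

\subsection{Billiard chains}

Let $0<\delta\le c_1r/30$.

\begin{definition}
A \emph{ray} $(e,\theta,y)$ consists of an edge, a real angle and a point of $\R^2$. Its \emph{axis} is the line $L=y+\R\omega(\theta)$. A \emph{chain} of length $m$ is a sequence of rays $(e_i,\theta_i,y_i)_{i=0}^m$ such that, for $i<m$, the edges $e_i,e_{i+1}$ are different, $L_i$ is within distance $\delta$ of both $K_{e_i}$ and $K_{e_{i+1}}$, and
\[
\theta_{i+1}=\theta_i^{e_{i+1}},\qquad y_{i+1}=S_{e_{i+1}}y_i.
\]
The chain is \emph{closed} if $e_m=e_0$ and $S_{e_m}\cdots S_{e_1}$ is the translation by a vector $v$ with $|v\cdot\omega^\perp(\theta_0)|\le\delta/10$.
\end{definition}

We shall use the following theorem of Galperin, Kr\"uger and Troubetzkoy \cite{GKT}: a billiard trajectory in a polygon is periodic, or else its closure contains a vertex.

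\begin{lemma}\label{chains}
\begin{enumerate}
\item No line is within distance $10\delta$ of three different segments $K_e$.
\item There are $m_0,c,C$, depending only on $D$, such that a closed chain of length $m\ge m_0$ has $cm\le|v\cdot\omega(\theta_0)|\le|v|\le Cm$.
\item One can choose $\delta$ and an integer $T$ so that every chain of length $T$ contains a closed subchain of length at least $m_0$. In case \textup{(A)} both are independent of $k$. In case \textup{(B)} one can take $\delta=c_1r/30$ and $T\le C/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Among three points within $10\delta$ of a line, one is within $20\delta$ of the segment joining the other two. For points of three different $K_e$ this contradicts \eqref{depth}.

(2) The upper bound holds because $|S_ey|\le|y|+2|d_e|$. Write $\omega_i=\omega(\theta_i)$. Choose $x_i\in K_{e_i}$ within $\delta$ of $L_i$ for $i<m$, and put $x_m=x_0$, which is within $1.1\delta$ of $L_m$. Since $S_{e_{i+1}}$ fixes $x_{i+1}$,
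\[
|x_{i+1}-x_i-t_i\omega_i|\le3\delta,\qquad t_i:=(x_{i+1}-x_i)\cdot\omega_i,\qquad\sum_{i<m}t_i=-v\cdot\omega_0.
\]
By \eqref{depth},
\begin{equation}\label{signs}
t_i\,\omega_i\cdot\nu_{e_{i+1}}\ge c_1r/2,\qquad t_i\,\omega_i\cdot\nu_{e_i}\le-c_1r/2.
\end{equation}
Reflection reverses the normal component of the direction, so all $t_i$ have the same sign. Reversing all directions if necessary, we take them positive.

Call a step short if $|x_{i+1}-x_i|<c_0$. For small $c_0$, a run of consecutive short steps alternates between two edges $e,e'$ that meet at a vertex, of angle $\varphi$ say. By \eqref{signs}, every second direction of the run lies in the arc $\{\omega\cdot\nu_{e'}>0>\omega\cdot\nu_e\}$, of length $\pi-\varphi$. These directions advance by a rotation through $2\varphi$. The complementary arc has length $\pi+\varphi>2\varphi$ and cannot be jumped over, so the run has bounded length. Thus among any $m_0$ consecutive steps one has $t_i\ge c_0/2$, and the lower bound follows.

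(3) In case (B) the linear parts of the $S_e$ generate a finite group. For each index $i$ divisible by $m_0$, record the edge $e_i$, the linear part of $S_{e_i}\cdots S_{e_1}$, and the interval of a mesh of size $\delta/10$ which contains the bounded number $y_i\cdot\omega^\perp(\theta_i)$. There are $O(1/\delta)$ possible records. Two equal records delimit a closed subchain.

In case (A), the inequalities \eqref{signs} hold along any chain and give $|\omega_i\cdot\nu_e|\ge cr$ for $e=e_i,e_{i+1}$. Hence $L_i$ crosses $\partial\Pi_e$ within $C\delta/r$ of $K_e$. Fix $\delta$ so small that $C\delta/r\le r/4$. Then every chain is a true billiard path, with impacts at distance at least $r/4$ from the vertices.

Suppose that there are arbitrarily long chains without a closed subchain of length at least $m_0$. Centre them at their middle index and pass to a subsequence. They converge to a bi-infinite trajectory, and the sequences of edges stabilise on each finite window. The chords of the limit belong to a compact family of chords that miss the vertices, so the limit is periodic by \cite{GKT}. Let $m\ge m_0$ be an even multiple of its period. The product of its first $m$ reflections preserves orientation and maps the initial directed line to itself. It is therefore a translation along that line. The approximating chains are then eventually closed over these $m$ steps, which is a contradiction.
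\end{proof}

\subsection{Microlocal analysis along a chain}

Fix $\delta$ and $T$ as in Lemma~\ref{chains}. All points $y$ to which we apply the next lemma arise from a fixed disc by at most $T$ reflections and one bounded translation. Thus $|y|\le CT$. Put
\[
\eta=c_3\min(\delta/T,r^2),
\]
with $c_3$ so small that $\eta|y|$, $\eta|v|$ and $\eta\sup_D|x|$ are all at most $\delta/20$. In both cases $k\delta\eta$ exceeds a positive power of $k$. This is where $\beta<\frac13$ is needed.

An \emph{amplitude at $\theta_0$} is a smooth function $a$ supported in $|\theta-\theta_0|\le\eta$ with $|a^{(l)}|\le C_l\eta^{-l}$, where the $C_l$ do not depend on $k$. For such $a$ define
\[
\I(e,\theta_0,y;a)=\int\rho_e(\theta)a(\theta)e^{\ii\kappa y\cdot\omega(\theta)}d\theta.
\]

\begin{lemma}\label{step}
Let $L$ be the axis of $(e,\theta_0,y)$.
\begin{enumerate}
\item If $\dist(L,K_e)\ge\delta$, or if $\dist(L,K_{e'})\ge\delta$ for all $e'\ne e$, then $\I(e,\theta_0,y;a)\approx0$.
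\item If $L$ is within $10\delta$ of $K_e$ and of $K_{e'}$, where $e'\ne e$, then
\[
\I(e,\theta_0,y;a)\approx-\I(e',\theta_0^{e'},S_{e'}y;a'),\qquad a'(\theta^{e'})=a(\theta)e^{\ii g_{e'}(\theta)}.
\]
\end{enumerate}
After any number $m\le T$ of steps of type \textup{(2)}, the resulting function is an amplitude with constants independent of $m$.
\end{lemma}

\begin{proof}
Let $\dist(L,K_e)\ge\delta$, and insert the first line of \eqref{rho}. For $x\in K_e$, the phase $(y-x)\cdot\omega(\theta)$ has derivative at least $\delta/2$ in modulus on the support of $a$. Its higher derivatives are at most $\delta/\eta$. Each integration by parts in $\theta$ therefore gains $(k\delta\eta)^{-1}$, and \eqref{reg} gives $\I\approx0$. The other half of (1) now follows from \eqref{E1}.

In (2), all remaining segments are at distance more than $10\delta$ from $L$, by Lemma~\ref{chains}(1). So \eqref{E1} gives $\I(e,\theta_0,y;a)\approx-\I(e',\theta_0,y;a)$. Now use \eqref{law} and the identity
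\[
(y-2d_{e'}\nu_{e'})\cdot\omega(\theta)=S_{e'}y\cdot\omega(\theta^{e'}).
\]
Finally, by \eqref{fresnel}, the $l$th derivative of a sum of at most $T$ Fresnel phases is bounded by $C_lTr^{1-2l}\le C_l'\eta^{-l}$.
\end{proof}

\begin{proposition}\label{closed}
If $(e_0,\theta_0,y_0)$ begins a closed chain of length $m\in[m_0,T]$, then $\I(e_0,\theta_0,y_0;a)\approx0$.
\end{proposition}

\begin{proof}
We move the ray sideways. With $z=\sin(\theta-\theta_0)$, write
\[
\I(p):=\I(e_0,\theta_0,y_0+p\,\omega^\perp(\theta_0);a)=\int H(z)e^{\ii\kappa pz}dz,
\]
where $H=\rho_{e_0}a\,e^{\ii\kappa y_0\cdot\omega}/\cos(\theta-\theta_0)$. Both $\I$ and $\I'$ are bounded on $\R$ by a power of $k$.

Apply $S_{e_1},\dots,S_{e_m}$ successively to the shifted ray, and call the axes $L_i^p$. The distance from $L_i^p$ to $K_{e_i}$ equals the distance from $p$ to a certain compact interval. Hence
\[
J=\{p:\ \dist(L_i^p,K_{e_i})\le\delta\text{ for }0\le i\le m\}
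\]
is an interval of bounded length which contains $0$. If $\dist(p,J)\le9\delta$, Lemma~\ref{step}(2) applies at every step. Since $m$ is even, it gives
\begin{equation}\label{return}
\I(p)\approx\int e^{\ii\Psi}H(z)e^{\ii\kappa pz}dz,\qquad\Psi=\kappa v\cdot\omega(\theta)+G(\theta),
\end{equation}
where $G$ is a sum of $m$ functions $g_{e_i}(\pm\theta+\mathrm{const})$. If in addition $p\notin J$, then Lemma~\ref{step}(1) applies at one of the steps. Thus
\begin{equation}\label{ends}
\I(p)\approx0\qquad\text{for }0<\dist(p,J)\le9\delta.
\end{equation}

Let $0\le\widetilde a\le1$ be a cut-off at scale $\eta$, equal to $1$ for $|\theta-\theta_0|\le\eta$ and to $0$ for $|\theta-\theta_0|\ge2\eta$. Regard $M=\widetilde ae^{\ii\Psi}$ as a compactly supported function of $z\in\R$. The right-hand side of \eqref{return} is $(\mathcal K*\I)(p)$, where
\[
\mathcal K(p)=\frac\kappa{2\pi}\int M(z)e^{\ii\kappa pz}dz.
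\]
On the support of $M$ we have $|v\cdot\omega^\perp(\theta)|\le\delta/5$. Integration by parts, as in Lemma~\ref{step}, shows that $\int_{|p|\ge\delta}|\mathcal K|$ is negligible. In particular $\|\mathcal K\|_{L^1}$ is bounded by a power of $k$.

Put $\I_0=\mathbf 1_J\I$. Where $\dist(p,J)\le2\delta$, the relations \eqref{return} and \eqref{ends} give $\I_0\approx\mathcal K*\I_0$. Elsewhere $\I_0$ vanishes, and $\mathcal K*\I_0$ involves only the negligible tail of $\mathcal K$. So $\I_0-\mathcal K*\I_0$ is negligible in $L^2(\R)$. Define $H_0$ by $\I_0(p)=\int H_0(z)e^{\ii\kappa pz}dz$. Plancherel's theorem yields
\begin{equation}\label{mult}
\|(1-M)H_0\|_{L^2(\R)}\approx0.
\end{equation}

For $|\theta-\theta_0|\le2\eta$, Lemma~\ref{chains}(2) and \eqref{fresnel} give
\[
|\Psi''|\ge ckm-Cmr^{-3}\ge1,\qquad|\Psi'|\le Ck^2.
\]
Hence $\Psi$ comes near at most $Ck^2$ multiples of $2\pi$, and it is within $k^{-10}$ of a given one on a set of measure at most $Ck^{-5}$. It follows that $|1-M|\ge ck^{-10}$ outside a set $\mathcal E$ of measure at most $Ck^{-3}$. On the other hand, $\I_0$ is supported in $J$, so that $\|H_0\|_{L^\infty}^2\le Ck\|H_0\|_{L^2}^2$. For large $k$, the set $\mathcal E$ therefore carries at most half of $\|H_0\|^2_{L^2}$, and \eqref{mult} forces $\|H_0\|_{L^2}\approx0$.

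Together with \eqref{ends}, this shows that $\I$ is negligible in $L^2(-\delta,\delta)$. The polynomial bound on $\I'$ then gives $\I(0)\approx0$.
\end{proof}

\begin{proposition}\label{real}
For every edge $e$, the function $\rho_e$ is negligible on $\R$.
\end{proposition}

\begin{proof}
Fix $\theta_0$ and an amplitude with $a(\theta_0)=1$. Put $\I(p)=\I(e,\theta_0,p\,\omega^\perp(\theta_0);a)$ and $R_0=1+2\sup_D|x|$. For $|p|\ge R_0$, integration by parts shows that $p^2\I(p)$ is negligible.

For $|p|\le R_0$, extend the ray to a chain for as long as possible, up to length $T$, and apply Lemma~\ref{step}(2) at each step. If the process stops early, Lemma~\ref{step}(1) applies to the last ray. Otherwise the chain contains a closed subchain of length at least $m_0$, and Proposition~\ref{closed} applies to its first ray. At most $T\le k$ uniformly negligible errors are added, so $\I(p)\approx0$. Fourier inversion gives $\rho_e(\theta_0)=\frac\kappa{2\pi}\int\I(p)\,dp\approx0$.
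\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}
By Proposition~\ref{real}, \eqref{rhophi}, \eqref{E2} and \eqref{E3}, both $\widehat\phi_e$ and $\widehat\psi_e$ are negligible for $|\xi|\le\kappa$.

For larger $|\xi|$ we use complex angles. Fix $e$, and for $e'\ne e$ consider the entire function
\[
R_{e'}(\theta)=e^{\ii\kappa d_e\omega(\theta)\cdot\nu_e}\rho_{e'}(\theta).
\]
Let $\theta=\alpha\mp\frac\pi2\pm\ii t$ with $t\ge0$ and $|\alpha-\alpha_e|\le c_4r$. If $c_4$ is small, \eqref{imomega} and \eqref{depth} give
\[
|R_{e'}(\theta)|\preceq\exp\big(t-\tfrac12c_1r\kappa\sinh t\big).
\]
This is negligible for $t\ge r$, and it is bounded by a power of $k$ on the whole half-strip. On the base of the half-strip, $R_{e'}$ is negligible by Proposition~\ref{real}. Seen from a point with $\alpha=\alpha_e$ and $t\le r$, the base has harmonic measure bounded below. By the two-constants theorem, $R_{e'}$ is negligible on the entire central line $\alpha=\alpha_e$.

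On that line, \eqref{E1} and \eqref{rho} now give, with $\xi=\mp\kappa\cosh t$,
\[
|\xi|^{-1}\big(\widehat\psi_e(\xi)-\sqrt{\xi^2-\kappa^2}\,\widehat\phi_e(\xi)\big)\approx0.
\]
Combine this with \eqref{E2}, noting that $\sqrt{\xi^2-k^2}\ge c|\xi|$ for $|\xi|\ge\kappa$. We find that $(|\widehat\phi_e|+|\widehat\psi_e|)/(1+|\xi|)$ is negligible on all of $\R$. Interpolation with \eqref{reg} shows that $\phi_e$ and $\psi_e$ are negligible in $L^2$.

Now use \eqref{green} with $V=\Phi_\kappa(x-\cdot)$, where $x\in D$. The singularity of $V$ contributes the additional term $\chi(x)u(x)$. The kernels that occur are $\preceq|x-x'|^{-1}$, and this kernel maps both $L^2(D)$ and $L^2(\partial D)$ boundedly to $L^2(D)$. Hence $\chi u$ is negligible in $L^2(D)$, and in $H^1(D)$ by \eqref{reg}. Proposition~\ref{corner} takes care of $(1-\chi)u$, so $\|u\|_{H^1(D)}\approx0$. Finally \eqref{LS} gives
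\[
\|u\|_{H^1(B)}\preceq\|u\|_{H^1(D)}+\|f\|_{L^2}\approx0,
\]
which contradicts \eqref{contra}.
\end{proof}

\section{Consequences for resonances and for Rayleigh waves}

A number $\zeta$ with $\re\zeta>0>\im\zeta$ is a \emph{resonance} of \eqref{sys} if $u=\Phi_\zeta*F_\zeta[u]$ has a nonzero solution $u\in H^1_{loc}(\R^2)$.

\begin{theorem}\label{res}
Let $\varepsilon>0$. Every resonance with sufficiently large real part $k$ satisfies $|\im\zeta|\ge e^{-\varepsilon k}$. If the angles of $D$ are rational multiples of $\pi$, it satisfies $|\im\zeta|\ge\exp(-k^{2/3+\varepsilon})$.
\end{theorem}

\begin{proof}
We use the usual perturbation argument. Let $\tau=|\im\zeta|\le1$ and normalise $\|u\|_{H^1(B)}=1$. Put $\widetilde u=\Phi_k*F_\zeta[u]$. Convolution with $\Phi_\zeta$ is holomorphic in $\zeta$. For $|\im\zeta|\le2$ it maps elements of $H^{-1}$ supported in $\overline D$ to $H^1(B)$ with polynomially bounded norm. So $\|\widetilde u-u\|_{H^1(B)}\preceq\tau$ by Cauchy's estimate.

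The function $\widetilde u$ solves \eqref{sys} with right-hand side $g=F_k[\widetilde u]-F_\zeta[u]$, which is supported in $\overline D$ and satisfies $\|g\|_{H^{-1}}\preceq\tau$. Solve $\dv(\sigma\nabla w)=g$ in $H^1_0(B)$, and take $\chi_1\in C_c^\infty(B)$ equal to $1$ near $\overline D$. Then $\widetilde u-\chi_1w$ solves \eqref{sys} with a source of $L^2$ norm $\preceq\tau$. Therefore $1\preceq\tau(1+\M(k))$, and Theorem~\ref{thm1} concludes the proof.
\end{proof}

We turn to elasticity. Let $\Omega=\R^2\setminus\overline D$ and $\mathcal L=\mu_0\Delta+(\lambda_0+\mu_0)\nabla\dv$, with $\mu_0>0$ and $\lambda_0+\mu_0>0$. The Lam\'e constants replace $\gamma,\mu$ among the a priori data. A surface wave cannot avoid the vertices, so no billiard argument is needed and $r$ can be taken much smaller.

\begin{theorem}\label{elastic}
There are $C,N$ with the following property. Let $k\ge1$ and $f\in L^2(B\cap\Omega)^2$. Let $u$ solve $\mathcal Lu+k^2u=f$ in $\Omega$, with zero traction on $\partial D$ and Kupradze's radiation condition. Then
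\[
\|u\|_{H^1(B\cap\Omega)}\le Ck^N\|f\|_{L^2}.
\]
\end{theorem}

\begin{proof}
By well-posedness it suffices to consider large $k$. Put $k_p=k/\sqrt{\lambda_0+2\mu_0}$ and $k_s=k/\sqrt{\mu_0}$. Suppose that $\|u\|_{H^1(B\cap\Omega)}=1$ and $\|f\|_{L^2}\le e^{-\Lambda kr}$, where $k_pr\ge1$ and $1/k\le r\le r_0$. We show that $1\preceq e^{-kr}$ for a suitable $\Lambda$.

\emph{The sets $H_j$.} Extend $u$ by zero. Then $(\mathcal L+k^2)u=f-F$ in $\R^2$, where $\langle F,V\rangle$ is, up to sign, the integral over $\partial D$ of $u$ against the traction of $V$. Let $\Gamma$ be the outgoing Green tensor. We have $u=\Gamma*(F-f)$, and in $\Omega$
\[
\Gamma*F=-k^{-2}\big(\nabla\Phi_{k_p}*\dv F+\nabla^\perp\Phi_{k_s}*(\nabla^\perp\!\cdot F)\big).
\]
The imaginary part of Betti's formula shows that the compressional and shear far fields of $u$ have $L^2$ norm $\preceq\|f\|^{1/2}_{L^2}$. Hence Proposition~\ref{far} applies to $\dv F$ at wavenumber $k_p$ and to $\nabla^\perp\!\cdot F$ at wavenumber $k_s$. This gives \eqref{outside} for any prescribed $\Lambda_1$, once $\Lambda$ is large.

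\emph{The vertices.} Let $W$ be the sector that coincides with $\Omega-P_j$ near $0$. Intersect $\mathcal O$ and $\mathcal O'$ with $W\times\R$. We claim that \eqref{holder} holds for $\mathcal Lv+\partial_t^2v=g$ with zero traction on the two flat faces.

By Korn's inequality the form of this system is coercive on functions vanishing on the rest of the boundary. We may thus subtract a variational solution and assume $g=0$. Then $v$ is analytic up to the flat faces \cite[\S6.7]{Mo}. It extends holomorphically to a fixed connected complex neighbourhood of $\overline{\mathcal O'}$, where it is bounded by $C\|v\|_{H^1(\mathcal O)}$. The two-constants theorem, used in one variable at a time and then along a chain of balls, proves the claim.

Apply this to $v=u(P_j+\varrho x)e^{k\varrho t}$, and then apply Lemma~\ref{dil} in $W$ to the elastic energy form. The hypothesis of that lemma on $\mathsf a(U,U)$ is Korn's inequality. With the choices made in the proof of Proposition~\ref{corner}, we obtain $\|u\|_{H^1(Z\cap\Omega)}\preceq e^{-kr}$.

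\emph{The edges.} The half-plane $\Pi_e$ is a sector with vertex at any point of $e$. For $V\in H^1(\Pi_e)$, the product $\chi_eV$ extends by zero to a test function in $\Omega$. Since $\nabla\chi_e$ vanishes on $B\setminus Z$, the function $U=\chi_eu$ satisfies the hypotheses of Lemma~\ref{dil} in $\Pi_e$ with $E\preceq e^{-kr}$. So $\|\chi_eu\|_{H^1(\Pi_e)}\preceq e^{-kr}$.

Every point of $(B\cap\Omega)\setminus Z$ lies in some $\Pi_e$, and $\chi_e=1$ there. We conclude that $1\le C_1k^{C_1}e^{-kr}$, with $C_1$ independent of $k$ and $r$. For $r=(C_1+1)k^{-1}\log k$ and large $k$ this is false. Hence $\|f\|_{L^2}>k^{-\Lambda(C_1+1)}$, which is the assertion.
\end{proof}

\end{document}
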